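\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\NN{{\mathbb N}}
\def\cY{{\cal Y}} \def\cU{{\cal U}} \def\cR{{\cal R}} \def\cL{{\cal L}}
\def\eps{\varepsilon} \def\vf{\varphi}
\def\Cont{\mathrm{Cont}} \def\dist{\mathrm{dist}} \def\Id{\mathrm{Id}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}

\title{An ergodic closing lemma for Liouville flows and contactomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the ergodic closing lemma for conformally symplectic $C^1$ vector fields, such as Liouville vector fields and damped Hamiltonian systems, in every dimension and with arbitrary zeros. For a generic Liouville structure, every ergodic measure is therefore carried by a zero or is a limit of closed orbits. We obtain the same results for those measures of a contactomorphism whose conformal exponent is not zero.

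\medskip
\noindent{\bf Key words:} Closing lemma, conformally symplectic flow, Liouville domain, contactomorphism, $C^1$-generic dynamics.
\end{abstract}

\section*{Introduction}

Let $(W,\omega)$ be a symplectic manifold. A $C^1$ vector field $X$ is \emph{conformally symplectic} if $L_X\omega=c\,\omega$ for a constant $c\neq0$. The case $c=1$ is that of Liouville vector fields. The case $c=-1$ contains the damped Hamiltonian systems
$$\dot Q=\partial_PH,\qquad \dot P=-\partial_QH-P.$$
The natural perturbations of $X$ are the fields $X+X_F$, where $\iota_{X_F}\omega=dF$ and $F$ is $C^2$-small. They amount to changing the Hamiltonian $H$, or to adding an exact form to $\beta=\iota_X\omega$. See \cite{A2} for a survey of these systems.

Hozoori \cite[\S10]{Ho} asks for the generic properties of Liouville flows. The first thing to decide is whether closed orbits account for the invariant measures.

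\begin{ques}\label{q}
Let $\mu$ be a compactly supported ergodic measure of a conformally symplectic vector field $X$, not carried by a zero.
\begin{enumerate}
\item Is $\mu$ a limit of closed orbits of fields $X+X_F$ with $\|F\|_{C^2}\to0$?
\item If $X$ is generic, is $\mu$ a limit of closed orbits of $X$ itself?
\end{enumerate}
\end{ques}

The closest earlier results are the following.
\begin{itemize}
\item Pugh \cite{P} proved the $C^1$ closing lemma. Pugh and Robinson \cite{PR} extended it to the classes of systems that satisfy their \emph{lift axiom}, among them Hamiltonian flows.
\item Hyperbolic measures of $C^{1+\alpha}$ diffeomorphisms are limits of periodic orbits, without any perturbation \cite{K}.
\item Ma\~n\'e \cite{M} proved the ergodic closing lemma for diffeomorphisms. Wen \cite{W} treated flows, and Arnaud \cite{A1} conservative systems. Generic consequences are drawn in \cite{ABC}.
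\item There are $C^r$ closing lemmas for surface flows under a contraction hypothesis \cite{GP}, and for partially hyperbolic diffeomorphisms with one-dimensional center \cite{GS}.
\end{itemize}

The $C^1$ results rest on a perturbation of size $\eps$, supported in a tube of radius $\rho$, which moves an orbit by about $\eps\rho$ in any direction. Here one direction is missing. The flow $\vf_t$ of $X$ satisfies $\vf_t^*\beta=e^{ct}\beta$. If $F$ is supported in such a tube around the interior of an arc $\vf_{[0,1]}(y)$, the first-order displacement $u$ of the endpoint satisfies
$$\beta(u)=-\int_0^1e^{c(1-t)}dF(X)\,dt=-c\int_0^1e^{c(1-t)}F\,dt=O(\rho^2\|F\|_{C^2}).$$
So orbits can be moved efficiently only along $\ker\beta$. The constraints that the contact condition puts on the usual $C^1$ perturbation tools are also pointed out in \cite{GH}.

We answer both parts of Question~\ref{q} affirmatively, and then treat contactomorphisms.

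\subsection*{A) Conformally symplectic flows}

A point $x$ is \emph{closable} if, for every $\eps>0$, there are a compactly supported function $F$ with $\|F\|_{C^2}\le\eps$, a number $q>1/\eps$ and a $q$-periodic trajectory $z(t)$ of $X+X_F$ such that
$$d(z(t),\vf_t(x))<\eps\quad\text{for all }t\in[0,q].$$

\begin{theo}\label{tA}
Let $X$ be a $C^1$ vector field with $L_X\omega=c\,\omega$ and $c<0$. For every invariant probability measure with compact support, almost every point is closable.
\end{theo}

Nothing is assumed about the dimension, the zeros of $X$ or the Lyapunov exponents. When $c>0$ the theorem applies to $-X$. By Birkhoff's theorem, it answers the first part of Question~\ref{q} for both signs.

Now let $W$ be a Liouville domain: $W$ is compact and has a Liouville vector field $X_0$ pointing outwards along $\partial W$. Let $\cL$ be the space of outward pointing fields $X_0+X_F$, with the $C^2$ topology on $F\in C^2(W)$. It is a Baire space. A closed orbit is \emph{non-degenerate} if $1$ is not an eigenvalue of its linearized return map. We identify a closed orbit with the invariant probability measure that it carries.

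\begin{coro}\label{cA}
There is a residual set $\cR\subset\cL$ such that, for $X\in\cR$, every ergodic measure is either carried by a zero or a weak limit of non-degenerate closed orbits of $X$.
\end{coro}

In particular, a field $X\in\cR$ with positive entropy has infinitely many closed orbits. Moreover, the fields with a non-degenerate closed orbit are open and dense among the Liouville fields without zeros. Domains carrying such fields are constructed for instance in \cite{Hu}.

\subsection*{B) Contactomorphisms}

Let $(M,\alpha)$ be a closed contact manifold. We write $\Cont^1(M)$ for the Baire space of $C^1$ diffeomorphisms $f$ such that $f^*\alpha=\lambda_f\,\alpha$ for some function $\lambda_f$. The \emph{conformal exponent} of an invariant probability measure is $\chi(\mu)=\int\log|\lambda_f|\,d\mu$.

\begin{theo}\label{tB}
Let $\mu$ be an ergodic measure of $f\in\Cont^1(M)$ with $\chi(\mu)<0$. For $\mu$-almost every $x$, every neighborhood $\cU\subset\Cont^1(M)$ of $f$ and every $\eps>0$, there are $g\in\cU$, an integer $q>1/\eps$ and a point $p=g^q(p)$ such that $d(g^k(p),f^k(x))<\eps$ for $0\le k\le q$.
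\end{theo}

\begin{coro}\label{cB}
For $f$ in a residual subset of $\Cont^1(M)$, every ergodic measure with $\chi(\mu)\ne0$ is a weak limit of periodic orbits of $f$. In particular, either $f$ has a periodic point, or $\frac1k\log|\lambda_{f^k}|\to0$ uniformly.
\end{coro}

Our method leaves two cases open.

\begin{ques}
Does Theorem~\ref{tB} hold when $\chi(\mu)=0$? In the setting of Theorem~\ref{tA}, can a closed orbit be created near every non-wandering point, and not only near the supports of invariant measures?
\end{ques}

\subsection*{Structure of the paper}
Section~\ref{s1} reduces all the statements to Theorem~\ref{tmain}, about flows that can be perturbed only along an invariant hyperplane field. Section~\ref{s2} selects the returns to be closed. Section~\ref{s3} closes them. Pugh's construction first removes the center-unstable part of the error. The rest is kept exponentially small by perturbations spread along the whole orbit, and a fixed point argument concludes. The local perturbations are built in Appendix~\ref{sA}.

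\section{Perturbations along a hyperplane field}\label{s1}

\subsection{The main perturbation result}

Let $\vf_t$ be a $C^1$ flow with generator $X$ on a $C^1$ manifold $W$. We embed $W$ in a Euclidean space, where norms and differences are computed. A point is \emph{aperiodic} if it is neither fixed nor periodic. Let $\mu$ be an ergodic measure with compact support $K$, almost all of whose points are aperiodic. Fix a Lipschitz constant $\Lambda>1$ for all the maps $\vf_t$, $|t|\le1$, on a neighborhood of $K$.

Let $\xi$ be a continuous invariant field of hyperplanes over the non-fixed points of $K$. Define $a(y)\in[\Lambda^{-1},\Lambda]$ and the \emph{normal exponent} $\chi$ by
$$\dist(D\vf_1(y)v,\xi(\vf_1y))=a(y)\,\dist(v,\xi(y)),\qquad \chi=\int\log a\,d\mu .$$

The allowed perturbations form a set $\cY$ of vector fields $Y$. Each has a \emph{size} $\|Y\|$, and $X+Y$ has unique trajectories. We assume that a finite sum of elements of $\cY$ with disjoint supports is in $\cY$, and that its size is the largest of their sizes. Closable points are defined as above, with $Y\in\cY$ in place of $X_F$.

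\begin{defi}\label{dlift}
We say that $\cY$ \emph{lifts} $\xi$ if, for every compact set $G\subset K$ of aperiodic points, there are $C\ge1$, $\rho_0>0$ and a function $\gamma$ with $\lim_{r\to0}\gamma(r)=0$ as follows. Let $y\in G$, $e\in\xi(\vf_1y)$, $z\in W$ and $\rho>0$ satisfy $|z-y|\le\rho_0$ and $C|e|\le\rho\le\rho_0$. Then there is $Y\in\cY$ such that, if $z(t)$ is the trajectory of $X+Y$ starting at $z$:
\begin{enumerate}
\item[(L1)] $\|Y\|\le C|e|/\rho$, and $Y$ is supported in the $\rho$-neighborhood of $\vf_{[1/3,2/3]}(z)$;
\item[(L2)] $|z(t)-\vf_tz|\le C|e|$ for $0\le t\le1$;
\item[(L3)] $|z(1)-\vf_1z-e|\le\gamma(|z-y|+\rho)\,|e|$;
\item[(L4)] for fixed $y$ and $\rho$, the point $z(1)$ depends continuously on $(z,e)$.
\end{enumerate}
We call $Y$ the \emph{push} by $e$ with radius $\rho$.
\end{defi}

\begin{theo}[Main perturbation result]\label{tmain}
If $\cY$ lifts $\xi$ and $\chi<0$, then $\mu$-almost every point is closable.
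\end{theo}

We will use the following standard fact several times.

\begin{lemm}\label{lcob}
If $h$ is measurable and finite almost everywhere, and $h\circ\vf_1-h$ is bounded, then $h(\vf_ky)/k\to0$ almost everywhere and $\int(h\circ\vf_1-h)\,d\mu=0$.
\end{lemm}

Indeed, the Birkhoff averages of $h\circ\vf_1-h$ converge almost everywhere, and they tend to $0$ in measure.

\subsection{Proofs of Theorems~\ref{tA} and~\ref{tB}}\label{ssred}

By ergodic decomposition we may assume that $\mu$ is ergodic. If it is carried by a fixed point or a periodic orbit, no perturbation is needed. Otherwise almost every point is aperiodic.

For Theorem~\ref{tA}, only a neighborhood of $K$ matters, so we may cut off $X$ far from $K$ to make it complete. Take $\xi=\ker\beta$. Let $\cY$ consist of the fields $X_F$ with $F$ compactly supported, the size being $\|F\|_{C^2}$. We have $a(y)=e^c|\beta_y|/|\beta_{\vf_1y}|$, so $\chi=c<0$ by Lemma~\ref{lcob}. By Proposition~\ref{pham}, $\cY$ lifts $\xi$, and Theorem~\ref{tmain} applies.

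For Theorem~\ref{tB}, consider the suspension flow $X=\partial_t$ on
$$W=(M\times\RR)/\big((p,t+1)\sim(f(p),t)\big),$$
with the measure $\mu\times dt$ and the hyperplanes $\xi=\ker\alpha\oplus\RR\partial_t$. The normal exponent is $\chi(\mu)$. Let $X_H$ denote the contact vector field of a function $H$ on $M$. Let $\cY$ consist of the fields
$$Y=X_{H_t}+h\,\partial_t,\qquad \|Y\|=\max\big(\sup_t\|H_t\|_{C^2},\ \sup|h|\big),$$
where $H$ and $h$ are smooth functions with disjoint compact supports in $M\times(0,1)$. By Proposition~\ref{pcont}, $\cY$ lifts $\xi$.

If $\|Y\|<1$, the orbits of $X+Y$ are those of $\partial_t+X_{H_t}$, up to parametrization. The return map to $M\times\{0\}$ is then $g=f\circ\psi$, where $\psi$ is the time-one map of $X_{H_t}$. It is a contactomorphism, and it is $C^1$-close to $f$ when $\|Y\|$ is small. The closable set is forward invariant (Section~\ref{ssend}), so $(x,0)$ is closable for $\mu$-almost every $x$. Intersecting the periodic trajectories with $M\times\{0\}$ gives the theorem. \qed

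\subsection{The Baire argument}

Let $(O_i)$ be a countable basis of open sets of the space of probability measures on the Liouville domain $W$. Let $\cU_i\subset\cL$ be the set of fields with a non-degenerate closed orbit in $O_i$. It is open, so
$$\cR=\bigcap_i\big(\cU_i\cup(\cL\setminus\overline{\cU_i})\big)$$
is residual. Let $X\in\cR$, and let $\mu\in O_i$ be ergodic and not carried by a zero. Its support avoids $\partial W$. By Theorem~\ref{tA} for $-X$ and Birkhoff's theorem, there are fields in $\cL$ arbitrarily close to $X$ with a closed orbit in $O_i$. By Lemma~\ref{lnd}, this orbit can be made non-degenerate. Hence $X\in\overline{\cU_i}$, and so $X\in\cU_i$. This proves Corollary~\ref{cA}.

The same argument proves the first assertion of Corollary~\ref{cB}, using Theorem~\ref{tB} for $f$ or for $f^{-1}$. The periodic orbits obtained have conformal exponent close to $\chi(\mu)\neq0$, so Lemma~\ref{lnd} applies to them. Finally, if all the ergodic measures have exponent zero, the Birkhoff averages of $\log|\lambda_f|$ tend to $0$ uniformly. \qed

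\section{Isolated returns}\label{s2}

Since we will perturb along the whole orbit, we need room at every time, and not only near the return. The usual selection replaces the two ends of an orbit segment by other returns, whose future is not controlled. We show that the starting point can be kept.

A \emph{section} is an open $C^1$ disk $\Sigma$ such that $(t,y)\mapsto\vf_ty$ is a chart on $(-\ell,\ell)\times\Sigma$, for some $\ell\in(0,1]$. We identify $\Sigma$ with a ball in $\RR^D$. It carries the finite measure $\nu(A)=\mu(\vf_{[0,\ell)}A)/\ell$, which satisfies
\begin{equation}\label{ecount}
\int\#\{t\in[0,T):\vf_ty\in A\}\,d\mu(y)=T\nu(A).
\end{equation}
For $x\in\Sigma$, the chart identifies a neighborhood of $x$ with a neighborhood of $0$ in $T_xW$. Given a norm on $T_xW$, we write $B(r)\subset W$ for the closed ball of small radius $r$ about $x$.

\begin{prop}\label{pret}
For every $\eta>0$ there are a section $\Sigma$, a set $Z\subset\Sigma$ with $\nu(Z)>0$, and $\theta\in(0,1)$ with the following property. For every $x\in Z$ and every norm on $T_xW$, there are $c_1>0$ and a sequence of pairs $(s,q)$ of positive numbers, with $s\to0$ and $q\to\infty$, such that:
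\begin{enumerate}
\item[(R1)] $\vf_qx\in B(s)$;
\item[(R2)] $\vf_tx\notin B((1+\theta)s)$ for $\frac14\le t\le q-\frac14$;
\item[(R3)] $|\vf_tx-\vf_{t'}x|\ge c_1s\,e^{-\eta t}$ whenever $t\ge0$ and $1\le t'-t\le q-2$.
\end{enumerate}
\end{prop}

It is essential that $\theta$ does not depend on the norm.

\subsection{Most points see an empty shell}

Fix a norm on $\RR^D$ and an integer $p\geq1$. A set $S$ \emph{crowds} $x$ at scale $\varrho$ if it meets each of the $2^p$ shells
$$\{y:\ (1+j2^{-p})\varrho<\|y-x\|\le(1+(j+1)2^{-p})\varrho\},\qquad0\le j<2^p.$$

\begin{lemm}\label{lcomb}
There are numbers $\kappa_p\to0$, depending only on $D$, with the following property. Let $S'\subset S$ be finite sets. Suppose that $S$ crowds each $x\in S'$ at some scale $\varrho(x)>0$, and that $\|x-x'\|\ge\min(\varrho(x),\varrho(x'))$ for distinct $x,x'\in S'$. Then $\#S'\le\kappa_p\,\#S$.
\end{lemm}

\begin{proof}
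In an Auerbach basis we have $|\cdot|_\infty\le\|\cdot\|\le D|\cdot|_\infty$. For $i\in\ZZ$, call \emph{$i$-cube} a half-open dyadic cube of side $2^{-i}$ that meets $S$, and let $N_i$ be the number of $i$-cubes. If $n(Q)\geq1$ is the number of $(i+p)$-cubes in the $i$-cube $Q$, then
$$N_{i+p}-N_i=\sum_Q(n(Q)-1).$$

Let $S'_i$ be the set of $x\in S'$ with $2^{-i}\le\varrho(x)<2^{1-i}$. For such an $x$, an $(i+p)$-cube meets at most $D+2$ of the shells. So at least $2^p/(D+2)$ of these cubes meet the ball of radius $2\varrho(x)$ about $x$. This ball meets at most $9^D$ $i$-cubes. The sum of $n(Q)-1$ over those is thus at least $2^p/(D+2)-9^D$.

The points of $S'_i$ are $2^{-i}$-separated, so an $i$-cube meets at most $C_D$ of their balls, where $C_D$ depends only on $D$. Hence
$$\Big(\frac{2^p}{D+2}-9^D\Big)\,\#S'_i\le C_D(N_{i+p}-N_i).$$
The sequence $N_i$ is non-decreasing and bounded by $\#S$, so $\sum_i(N_{i+p}-N_i)\le p\,\#S$. We can therefore take $\kappa_p=O(p2^{-p})$.
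\end{proof}

For $x$ in a section $\Sigma$, let $R_T(x)=\Sigma\cap\vf_{(0,T]}(x)$, and let $\varrho_T(x)$ be the distance from $x$ to $R_T(x)$ for the chosen norm. Let $\mathrm{Bad}_T$ be the set of aperiodic $x\in\Sigma$ such that $R_T(x)$ is empty or crowds $x$ at scale $\varrho_T(x)$.

\begin{lemm}\label{lbad}
For every compact set $A\subset\Sigma$, $\ \limsup_{T\to\infty}\nu(A\cap\mathrm{Bad}_T)\le2\kappa_p\,\nu(A)$.
\end{lemm}

\begin{proof}
Let $A'\subset\Sigma$ be an open neighborhood of $A$. Let $A_T$ be the set of $x\in A\cap\mathrm{Bad}_T$ such that $R_T(x)\ne\emptyset$ and the closed ball of radius $2\varrho_T(x)$ about $x$ lies in $A'$. By recurrence $\varrho_T\to0$ almost everywhere, so $\nu(A\cap\mathrm{Bad}_T\setminus A_T)\to0$.

For an aperiodic point $y$, put $S'=A_T\cap\vf_{[0,T)}(y)$ and $S=A'\cap\vf_{[0,2T)}(y)$. Then $S$ crowds each $x\in S'$ at scale $\varrho_T(x)$. Of two distinct points of $S'$, the later one lies in the set $R_T$ of the earlier one. So Lemma~\ref{lcomb} applies. Integrating in $y$ and using \eqref{ecount}, we get $T\nu(A_T)\le2T\kappa_p\,\nu(A')$. It remains to let $A'$ decrease to $A$.
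\end{proof}

\subsection{The room decreases slowly}

For $y\in K$ and $T\ge1$, set $r_T(y)=\min_{1\le t\le T}|\vf_ty-y|$. For $|t|\le1$ we have $\Lambda^{-1}r_T\le r_T\circ\vf_t\le\Lambda r_T$. The next lemma is a form of Pliss's lemma \cite{Pl}.

\begin{lemm}\label{lpliss}
The set $P_T$ of aperiodic $y\in K$ such that $r_T(\vf_ky)\ge e^{-\eta k}r_T(y)$ for all $k\in\NN$ has measure at least $\eta/(\eta+\log\Lambda)$.
\end{lemm}

\begin{proof}
Put $h=\log r_T$, $\ w=h\circ\vf_1-h+\eta$ and $u=\inf_{k\ge0}(h\circ\vf_k-h+\eta k)$. By Lemma~\ref{lcob}, $u$ is finite almost everywhere and $\int w\,d\mu=\eta$. We have $u=\min(0,w+u\circ\vf_1)$ and $P_T=\{u=0\}$. So $w+u\circ\vf_1-u$ vanishes outside $P_T$, and lies between $0$ and $\eta+\log\Lambda$ on $P_T$. Its integral is $\eta$, again by Lemma~\ref{lcob}.
\end{proof}

\subsection{Proof of Proposition~\ref{pret}}

Finitely many boxes $\vf_{(0,\ell)}\Sigma$ cover a set of measure as close to $1$ as we wish. So, for one section $\Sigma$, the measure of $P_T\cap\vf_{(0,\ell)}\Sigma$ is bounded away from $0$ along a sequence $T\to\infty$. If $x\in\Sigma$ and $\vf_ux\in P_T$ with $0<u<\ell$, then $x$ belongs to
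$$P'_T=\{x\in\Sigma\cap K:\ r_T(\vf_tx)\ge\Lambda^{-2}e^{-\eta t}r_T(x)\text{ for all }t\ge0\}.$$
Along a subsequence, the indicator functions of the $P'_T$ thus converge weakly in $L^2(\nu)$ to a non-zero function $\Phi\geq0$. Choose $p$ such that $Z=\{\Phi>2\kappa_p\}$ has positive measure, and define $\theta$ by $(1+\theta)^2=1+2^{-p-1}$.

Fix a norm on $\RR^D$. We claim that almost every $x\in Z$ lies in $P'_T\setminus\mathrm{Bad}_{T+1}$ for infinitely many $T$ of the subsequence. Otherwise there is a compact set $A\subset Z$ of positive measure with $A\cap P'_T\subset\mathrm{Bad}_{T+1}$ for all large $T$. Lemma~\ref{lbad} then gives $\int_A\Phi\,d\nu\le2\kappa_p\nu(A)$, which is absurd. After removing a null set from $Z$, the claim holds at every point of $Z$ for every norm in a countable dense family, and the points of $Z$ are aperiodic and recurrent.

Now take $x\in Z$ and a norm on $T_xW=\RR\times\RR^D$. Let $\|\cdot\|$ be the quotient norm on $\RR^D$. Choose $\|\cdot\|'$ in the countable family with $\|\cdot\|\le\|\cdot\|'\le(1+\theta)\|\cdot\|$, and a large $T$ given by the claim for $\|\cdot\|'$. Put $\varrho=\varrho_{T+1}(x)$.

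One of the shells is empty. So there is $s\in[\varrho,2\varrho]$ such that no $y\in R_{T+1}(x)$ satisfies $s<\|y-x\|'\le(1+\theta)^2s$. Let $q_0\le T+1$ be the time of the first return with $\|y-x\|'\le s$. This return has $\|y-x\|\le s$, and all the earlier ones have $\|y-x\|>(1+\theta)s$. By definition of the quotient norm, (R1) and (R2) hold for some $q=q_0+O(s)$. As $T\to\infty$ we have $s\to0$, and so $q\to\infty$.

A point of $\vf_{[1,T]}(x)$ at distance $r_T(x)$ from $x$ gives a point of $R_{T+1}(x)$ at distance $O(r_T(x))$. Hence $s=O(r_T(x))$. Since $x\in P'_T$ and $q-2\le T$, we obtain (R3). \qed

\section{Proof of Theorem~\ref{tmain} (Main perturbation result)}\label{s3}

\subsection{Preliminaries}

\paragraph{\em The center-unstable space is tangent to $\xi$.}
By Oseledets' theorem, almost every tangent space splits as $E^s\oplus E^{cu}$, where $E^s$ corresponds to the negative exponents and $E^{cu}$ to the others. Under backward iteration, a vector outside $\xi$ grows at exponential rate at least $-\chi>0$. Therefore
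$$E^{cu}\subset\xi .$$

\paragraph{\em Choice of the point.}
Choose $\eta>0$ such that $\chi$ and all the negative exponents are smaller than $-6\eta$. Put $\sigma=\eta/(2\log\Lambda)$. Choose a compact set $G_0\subset K$ of aperiodic points, with $\mu(G_0)>\max(1-\sigma,0)$, on which the splitting is defined and its angle is bounded below. The set $G=\vf_{[-1,0]}(G_0)$ has the same properties. Let $C$, $\rho_0$ and $\gamma$ be given by Definition~\ref{dlift} for $G$, and let $\Sigma$, $Z$ and $\theta$ be given by Proposition~\ref{pret}.

Write $y_k=\vf_kx$. On an invariant set of full measure, hence for $\nu$-almost every $x\in Z$, the point $x$ is Oseledets regular, $E^{cu}\subset\xi$ along its orbit, $y_k\in G$ infinitely often, and
\begin{equation}\label{etyp}
\frac1k\sum_{j<k}\log a(y_j)\to\chi,\qquad \#\{j<k:y_j\notin G\}\le\sigma k\ \text{ for large }k.
\end{equation}
The last inequality holds because $y_j\notin G$ implies that $\vf_{[j,j+1]}(x)$ misses $G_0$. We fix such a point $x$, and $\eps\in(0,1)$.

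\subsection{The linear problem}

The following lemma is a form of the linear algebra of \cite{P,PR}; see also \cite{Mai}. We include a proof.

\begin{lemm}\label{llin}
Let $|\cdot|_k$, $k\in I$, be Euclidean norms on a finite-dimensional space $U\neq0$, with $I\subset\NN$ infinite, and let $\delta>0$. There are a norm $\|\cdot\|$, a finite set $J\subset I$ and endomorphisms $L_k$, $k\in J$, such that
$$\sum_{k\in J}L_k=\Id,\qquad\Big\|\Id-\sum_{k\le j}L_k\Big\|\le1+\delta\ \text{ for all }j,\qquad|L_ku|_k\le\delta\,m_k\|u\|,$$
where $m_k=\min\{|u|_k:\|u\|=1\}$.
\end{lemm}

\begin{proof}
In dimension one, take $n\ge1/\delta$ indices and $L_k=\Id/n$. We continue by induction.

Fix a reference norm $|\cdot|$, and let $u_k$ minimize $|\cdot|_k$ on its unit sphere. After shrinking $I$, we have $u_k\to u_\infty$. Let $\pi\colon U\to U/\RR u_\infty$ be the projection. The induction hypothesis, for the quotient norms and $\delta/2$, gives $\|\cdot\|'$, $J'$, $L'_k$ and $m'_k$. For $k\in J'$, let $L_ku$ be the $|\cdot|_k$-shortest lift of $L'_k\pi u$.

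Choose a linear form $l$ with $l(u_\infty)=1$, and set
$$\|u\|=\max(\|\pi u\|',|l(u)|/h).$$
For large $h$ we have $m_k\ge m'_k$ for $k\in J'$. Moreover $L_ku$ depends only on $\pi u$. So, for large $h$, the two required inequalities hold on $J'$ with $\delta/2$ in place of $\delta$. Fix such an $h$.

The remainder $u-\sum_{J'}L_ku$ equals $b(u)u_\infty$ for some linear form $b$. There is $c_0>0$ such that $m_k\ge c_0|u_k|_k$ for all $k\in I$. Add $n$ indices larger than those of $J'$, and for them put $L_ku=b(u)u_k/n$. If $n$ is large, then $|L_ku|_k\le\frac\delta2m_k\|u\|$, whichever indices are chosen.

Now take these $n$ indices very large. The successive remainders are then as close as we wish to $(1-i/n)b(u)u_\infty$, $1\le i\le n$. In particular $S=\sum L_k$ is as close as we wish to $\Id$. The maps $L_kS^{-1}$ have all the required properties.
\end{proof}

The space $U=E^{cu}(x)$ contains $X(x)$. We apply the lemma to it, with $|u|_k=|D\vf_k(x)u|$ and $I=\{k\ge1:y_{k-1}\in G\}$. We extend the $L_k$ by $0$ on $E^s(x)$, and the norm by
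$$\|u+w\|=\max(\|u\|,|w|/h),\qquad u\in E^{cu}(x),\ w\in E^s(x).$$
From now on, $m_k=\min\{|D\vf_k(x)v|:v\in T_xW,\ \|v\|=1\}$. For $k\in J$ and $h$ large, this is at least the former $m_k$ times a constant depending only on the angle bound on $\vf_1(G)$.

Put $w_k(v)=v-\sum_{j\le k}L_jv$. If $\delta$ was chosen small enough, we obtain
\begin{equation}\label{elin}
\|w_k(v)\|\le\Big(1+\frac\theta4\Big)\|v\|,\qquad|D\vf_k(x)L_kv|\le\frac{\eps\,\theta}{8\Lambda C}\,m_k\|v\|\quad(k\in J).
\end{equation}
Furthermore $D\vf_k(x)L_kv\in\xi(y_k)$, and $w_k(v)\in E^s(x)$ for $k\ge\max J$.

Proposition~\ref{pret}, applied to this norm, gives $c_1$ and pairs $(s,q)$. Below, we first fix a large integer $N>\max J+2$, independent of $s$. Then we let $s\to0$.

\subsection{Construction of a closed curve}

Let $v\in T_xW$ represent $\vf_qx$ in the chart, so that $\|v\|\le s$. Let $\Delta$ be the closed ball of radius $se^{-\eta q}$ about $\vf_qx$ in this chart. To each $z_0\in\Delta$ we associate a curve $z\colon[0,q]\to W$ starting at $z_0$. On each interval between consecutive integers, it follows either $X$, or $X$ plus one push. We write $z_k=z(k)$. All the estimates are uniform in $z_0$.

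\paragraph{\em Remove the center-unstable error: $0\le t\le N$.}
On $[k-1,k]$, for $k\in J$, we use the push by
$$e=-D\vf_k(x)L_kv,\quad\text{with radius}\quad\rho=\frac{\theta\,m_ks}{8\Lambda}.$$
By \eqref{elin} we have $C|e|\le\eps\rho$. So for small $s$ the push is defined and has size at most $\eps$. On the other intervals we follow $X$. Since $N$ is fixed and $\Delta$ has radius $o(s)$, property (L3) gives by induction
\begin{equation}\label{efirst}
z_k=y_k+D\vf_k(x)w_k(v)+o(s),\qquad0\le k\le N.
\end{equation}

For $0\le t\le N$, define
$$D_t=\vf_t\big(B((1+\theta/2)s)\big).$$
Let $k\in J$ and $t\in[k-1,k]$, and consider a point within distance $\rho$ of $\vf_{t-k+1}(z_{k-1})$. Its image by $\vf_{-t}$ has norm at most
$$\|w_{k-1}(v)\|+\Lambda\rho/m_k+o(s)\le(1+3\theta/8+o(1))\,s,$$
so the point lies in $D_t$. By (L2) and \eqref{efirst}, we get $z(t)\in D_t$ for all $t\le N$.

Finally $w_N(v)\in E^s(x)$. If $N$ is large and then $s$ is small, \eqref{efirst} gives
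$$|z_N-y_N|\le se^{-5\eta N}.$$

\paragraph{\em Let the remaining error decay: $N\le t\le q$.}
Put $k_*=\lfloor q\rfloor-3$, and let $N\le k<k_*$. If $y_k\notin G$, we follow $X$ on $[k,k+1]$, and
$$|z_{k+1}-y_{k+1}|\le\Lambda|z_k-y_k|\le\Lambda^2a(y_k)|z_k-y_k|.$$
If $y_k\in G$, let $-e$ be the orthogonal projection of $\vf_1z_k-y_{k+1}$ on $\xi(y_{k+1})$. On $[k,k+1]$ we use the push by $e$ with radius $\rho=se^{-2\eta k}$. We have $|e|\le\Lambda|z_k-y_k|$. Since $\vf_1$ is $C^1$ and $K$ is compact,
$$|\vf_1z_k+e-y_{k+1}|\le(a(y_k)+o(1))\,|z_k-y_k|,$$
uniformly as $|z_k-y_k|\to0$. Together with (L3) and $a\ge\Lambda^{-1}$, this gives, for small $s$ and as long as $|z_k-y_k|\le s$,
$$|z_{k+1}-y_{k+1}|\le e^\eta a(y_k)|z_k-y_k|.$$

For large $N$, \eqref{etyp} implies $\sum_{N\le j<k}\log a(y_j)\le\chi(k-N)+\eta k$. It also bounds the product of the factors $\Lambda^2$ by $\Lambda^{2\sigma k}=e^{\eta k}$. Since $\chi+\eta<-5\eta$, we obtain by induction
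\begin{equation}\label{edecay}
|z_k-y_k|\le se^{-5\eta N}e^{(\chi+\eta)(k-N)+2\eta k}\le se^{-3\eta k},\qquad N\le k\le k_*.
\end{equation}
At each step this bound gives $C|e|/\rho\le C\Lambda e^{-\eta N}\le\eps$. So the next push is defined and has size at most $\eps$, and the induction continues. On $[k_*,q]$ we follow $X$.

For $N<t\le q$, let $D_t$ be the closed Euclidean ball of radius $C_1se^{-2\eta t}$ about $\vf_tx$. By \eqref{edecay}, (L1) and (L2), we can choose $C_1$, independently of $N$ and $s$, so that on the whole interval $[0,q]$:
\begin{enumerate}
\item[$(*)$] $z(t)\in D_t$, and the push used on $[k,k+1]$ is supported in the union of the $D_t$ for $t\in[k+\frac13,k+\frac23]$.
\end{enumerate}
Our last requirement on $N$ is $2C_1e^{-\eta N}<c_1$.

\paragraph{\em Close the curve.}
By (L4), the map $z_0\mapsto z(q)$ is continuous on $\Delta$. By \eqref{edecay} we have $|z(q)-\vf_qx|=O(se^{-3\eta q})$, so this map sends $\Delta$ into itself when $s$ is small. Brouwer's theorem gives $z_0\in\Delta$ with $z(q)=z_0$. We keep this curve and its pushes.

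\subsection{The pushes do not interfere}

Call a time \emph{active} if it lies in the middle third of an interval on which a push is used. Active times belong to $[\frac13,q-3]$.

\begin{lemm}\label{ldisj}
For small $s$, we have $D_t\cap D_{t'}=\emptyset$ whenever $0\le t\le t'-\frac13$, $\ t'\le q$, and one of $t,t'$ is active.
\end{lemm}

\begin{proof}
If $t'\le N$, the two sets lie within $O(s)$ of $\vf_tx$ and $\vf_{t'}x$. The distance between these points is bounded below, since $x$ is aperiodic.

Suppose that $t>N$. If $t'-t\ge1$, the sets are disjoint by (R3) and the choice of $N$. If $t'-t<1$, one of the two centers lies in the compact aperiodic set $\vf_{[0,1]}(G)$. Their distance is then bounded below independently of $s$.

Suppose finally that $t\le N<t'$ and that the sets meet. Applying $\vf_{-t}$, we see that $\vf_{t'-t}x$ is within distance $\Lambda^NC_1se^{-2\eta t'}$ of $B((1+\theta/2)s)$. Since $x$ is aperiodic and $t'-t\ge\frac13$, this forces $t'\to\infty$ as $s\to0$. So for small $s$ we have $\vf_{t'-t}x\in B((1+\theta)s)$. By (R2), $t'-t>q-\frac14$. Then $t<\frac14$ and $t'>q-\frac14$, and neither time is active.
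\end{proof}

\subsection{End of the proof}\label{ssend}

By $(*)$ and Lemma~\ref{ldisj}, the pushes have disjoint supports, and the curve meets each support only during the corresponding time interval. Their sum $Y$ is therefore in $\cY$ and has size at most $\eps$, and $z$ is a $q$-periodic trajectory of $X+Y$. Moreover $|z(t)-\vf_tx|=O(s)$ on $[0,q]$. Hence $x$ is closable.

The closable points of $K$ form a $G_\delta$ set, and this set is forward invariant. Indeed, fix $u>0$, and suppose that a $q$-periodic trajectory $z$, with $q>u$, is very close to the orbit of $x$ on $[0,q]$. Then $\vf_qx$ is very close to $x$. So for $0\le t\le u$, the point $\vf_{q+t}x$ is close to $\vf_tx$, and hence to $z(t)=z(q+t)$. Thus $z(u+\cdot)$ is close to the orbit of $\vf_ux$ on $[0,q]$.

The closable set contains $\nu$-almost every point of $Z$, so it has positive $\mu$-measure. By ergodicity it has full measure. \qed

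\appendix
\section{Hamiltonian and contact perturbations}\label{sA}

By compactness, it is enough to check Definition~\ref{dlift} for $y$ and $z$ near a given aperiodic point $y_0$. We fix a smooth cut-off function $\psi$, equal to $1$ on the ball of radius $\frac12$ and supported in the unit ball. We write $\rho'$ for a small fixed multiple of $\rho$, depending on the chart.

\subsection{The conformally symplectic case}

\begin{prop}\label{pham}
The fields $X_F$ lift $\xi=\ker\beta$.
\end{prop}

\begin{proof}
Choose smooth coordinates $(r,w)\in\RR\times\RR^{2n-1}$ centered at $p_0=\vf_{1/2}y_0$, with $dr(X)=1$ at $p_0$. For $z$ near $y_0$, the arc $\vf_{[0,1]}(z)$ is, near $p_0$, a graph $w=\Gamma_z(r)$. The map $\Gamma_z$ solves a $C^1$ differential equation. So it is $C^2$, and it depends continuously on $z$ in the $C^2$ topology.

Put $h_z(r,w)=w-\Gamma_z(r)$. Let $b\ge0$ be a smooth function of integral $1$, supported in a small interval $(-\tau,\tau)$. For $\zeta\in\RR^{2n-1}$ define
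$$F=b(r)\,\psi(h_z/\rho')\,\langle\zeta,h_z\rangle,\qquad M_z\zeta=\int_0^1D\vf_{1-t}\,X_F(\vf_tz)\,dt .$$
The linear map $M_z$ does not depend on the small radius $\rho$, and it is continuous in $z$. Since $F$ vanishes on the arc, we have $\beta(X_F)=-dF(X)=0$ there. So $M_z$ takes values in $\xi(\vf_1z)$.

As $\tau\to0$, the vector $M_{y_0}\zeta$ tends to the image by $D\vf_{1/2}(p_0)$ of the $\omega$-dual of $\langle\zeta,dh_{y_0}(p_0)\rangle$. This limit is injective in $\zeta$. We can thus fix $\tau$ so that, for $y$ near $y_0$, the map $M_y$ is an isomorphism onto $\xi(\vf_1y)$ with bounded inverse.

Given $e\in\xi(\vf_1y)$, take $\zeta=M_y^{-1}e$ and $Y=X_F$. Then $\|F\|_{C^2}=O(|e|/\rho)$, which gives (L1). Also $|X_F|=O(|e|)$, which gives (L2) by Gronwall's lemma. Property (L4) is the continuous dependence of solutions on parameters.

Suppose that $C|e|\le\rho$ with $C$ large. By (L2), the trajectory $z(t)$ meets the support of $F$ only where $\psi(h_z/\rho')=1$. There $X_F$ agrees with the Hamiltonian field of $b(r)\langle\zeta,h_z\rangle$, which is $O(|e|)$-Lipschitz. Differentiating $t\mapsto\vf_{1-t}(z(t))$, we get
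$$z(1)-\vf_1z=\int_0^1D\vf_{1-t}(z(t))\,X_F(z(t))\,dt=M_z\zeta+o(|e|)=e+o(|e|),$$
uniformly as $|z-y|+\rho\to0$. This is (L3).
\end{proof}

\subsection{The contact case}

The contact vector field $X_H$ is defined by $\alpha(X_H)=H$ and $\iota_{X_H}d\alpha=dH(R)\alpha-dH$, where $R$ is the Reeb field.

\begin{prop}\label{pcont}
In the suspension of Section~\ref{ssred}, the set $\cY$ lifts $\xi=\ker\alpha\oplus\RR\partial_t$.
\end{prop}

\begin{proof}
Choose $u\in(\frac13,\frac23)$ such that $\vf_uy_0=(p_0,t_0)$ with $t_0\in(0,1)$, and a smooth chart of $M$ at $p_0$. Let $p(z)$ be the $M$-coordinate of $\vf_uz$. Let $b_1,b_2$ be smooth functions of integral $1$, with disjoint supports close to $t_0$.

Given $e\in\xi(\vf_1y)$, write $D\vf_{u-1}e=e'+e''\partial_t$ with $e'\in\ker\alpha_{p(y)}$. Regard $\zeta=-\iota_{e'}d\alpha$ as a linear form in the chart, and set
$$H_t(p)=b_1(t)\,\psi\Big(\frac{p-p(z)}{\rho'}\Big)\,\zeta(p-p(z)),\qquad h(p,t)=e''\,b_2(t)\,\psi\Big(\frac{p-p(z)}{\rho'}\Big).$$
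The field $Y=X_{H_t}+h\partial_t$ has size $O(|e|/\rho)$ and length $O(|e|)$. This gives (L1) and (L2), and (L4) is again clear.

If $C|e|\le\rho$ with $C$ large, the trajectory meets the support only where the cut-off equals $1$. There
$$Y=b_1(t)\,e'+b_2(t)\,e''\partial_t+O\big(|e|(\rho+|z-y|)\big).$$
So the trajectory is displaced by $e'+e''\partial_t+o(|e|)$ as it crosses the support. Carrying this displacement to time $1$ by the $C^1$ flow gives (L3).
\end{proof}

\subsection{Non-degeneracy}

\begin{lemm}\label{lnd}
A closed orbit of a conformally symplectic vector field can be made non-degenerate, without moving it, by adding $X_F$ with $F$ arbitrarily $C^2$-small. Likewise, a periodic orbit of a contactomorphism with non-zero conformal exponent can be made non-degenerate by an arbitrarily $C^1$-small contact perturbation.
\end{lemm}

\begin{proof}
Let $V=\ker\beta/\RR X$ in the first case and $V=\ker\alpha$ in the second, at a point of the orbit. The linearized return map acts on the symplectic space $V$ by a map $A$ that multiplies the form by a number $\lambda$ with $|\lambda|\ne1$. Its remaining eigenvalue is $\lambda$.

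The analytic function $S\mapsto\det(AS-\Id)$ on the connected group $\mathrm{Sp}(V)$ is not identically zero. Indeed, $AS$ can be any map that multiplies the form by $\lambda$, for instance a diagonal one with eigenvalues of modulus $\sqrt{|\lambda|}$. So it suffices to realize $AS$, for all $S$ near $\Id$, by small perturbations.

In the contact case, use the time-one maps of Hamiltonians supported near the point, with zero $1$-jet and arbitrary small Hessian there.

In the first case, use the chart of Proposition~\ref{pham} at a point of the orbit, and the functions $F=b(r)\psi(h/\rho')\,Q(h)$. Here $\rho'$ is fixed, $h$ is the function $h_z$ of the orbit, and $Q$ is a quadratic form on $\RR^{2n-1}$. Both $F$ and $dF$ vanish on the orbit, so the orbit, $V$ and $\lambda$ are unchanged. Taking the base point just before the support, $A$ becomes $AS_Q$, where $S_Q\in\mathrm{Sp}(V)$ depends smoothly on $Q$.

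As $\tau\to0$, the derivative of $Q\mapsto S_Q$ at $0$ tends to the map sending $Q$ to the linear Hamiltonian field of $Q\circ dh$ on $V$. That map is onto the Lie algebra of $\mathrm{Sp}(V)$. For small $\tau$, the map $Q\mapsto S_Q$ is thus a submersion at $0$.
\end{proof}

\end{document}
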